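# Directional Granular Aluminum Parametric Amplifier for Circulator-Free Readout in Tesla Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant kinetic inductance amplifiers work in tesla fields, but they operate in reflection and depend on ferrite circulators, which must stay outside the field. We show theoretically that granular aluminum (grAl) strips, reciprocal splitters and a single pump suffice for a fully directional amplifier. In the ideal circuit model, both ports are matched, the reverse transmission vanishes, and the added noise equals the quantum limit at every signal frequency. With vacuum at its terminations, the amplifier emits no photons toward the sample, to all orders in the nonlinearity. Its bandwidth is independent of gain. For published grAl parameters we calculate 20 dB of gain over 39 MHz, a gain-bandwidth product of 390 MHz and an input saturation power above −103 dBm. We also prove that no singly pumped reciprocal network with fewer than three Kerr elements can amplify without emitting noise from its input.

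---

Readout of spin qubits, Andreev devices and axion cavities calls for quantum-limited amplifiers that can sit next to the sample in a strong magnetic field. Kinetic inductance has made such amplifiers possible [1–4]. Zapata *et al.* [1] operated a grAl dimer, the grAlPA, near the quantum limit up to 1 T, with 20 dB of gain, a gain-bandwidth product of 28 MHz and −110 dBm saturation power. A second pump has since widened its band sixfold [5]. Both versions return the amplified signal and noise through the input port, so a circulator must stand between sample and amplifier. In the qubit readout of Ref. [1], the intervening components cost 2.3 dB and were the largest source of inefficiency.

Circulators can be avoided by interfering several parametric processes [6,7]. Liu *et al.* [8] designed a *fully directional* amplifier, matched at both ports and isolating in reverse. It uses six parametric couplings, is ideal only on resonance, and has a bandwidth that falls with gain $G$ as $G^{-1/2}$. Traveling-wave amplifiers have obtained finite isolation from frequency conversion or filters [9–11]. A singly pumped Josephson array is predicted to isolate increasingly well with length [12]. To our knowledge, no earlier design combines one pump with exact matching, isolation and quantum-limited noise across its whole band.

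In this work we give such a design. It builds on three ideas from optics: direction-selective parametric pumping of a ring [13], interferometric separation of the idler [14], and chains of side-coupled resonators [15]. We use a lumped grAl element whose nonlinearity has exact rotational symmetry, and we solve the resulting amplifier in closed form. We assume identical components, Kerr nonlinearity in the rotating-wave approximation, and ideal frequency-independent splitters. All results are analytical, and no device has been built or simulated.

The basic element is a *wye*: three identical grAl strips joined at a floating node of negligible capacitance, each ending on its own capacitor pad. Since the three currents sum to zero, there are only two modes, $a$ and $b$, which rotate in opposite senses. Their Hamiltonian is (Appendix A)

$$
H/\hbar=\omega_0(a^\dagger a+b^\dagger b)+\frac K2\left(a^{\dagger2}a^2+b^{\dagger2}b^2+4\,a^\dagger a\,b^\dagger b\right).\tag{1}
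$$

Here $K$ is one third of the Kerr coefficient of a single-strip resonator. The term $a^{\dagger2}b^2$ cancels between the strips, so a pump in $a$ shifts the frequency of $b$ but cannot create photons in it.

The pads are coupled at rate $\kappa$ to a reciprocal three-way Fourier splitter,

$$
F_{jm}=w^{jm}/\sqrt3,\qquad w=e^{2\pi i/3}.
$$

This forms a two-port *cell* in which rightward waves couple only to $a$ and leftward waves only to $b$. We connect $N$ cells in series to form an arm, and place three identical arms between two more splitters, $F$ on the left and $F^*$ on the right. The six outer ports are used as follows.

| Index $m$ | Left port | Right port |
|---|---|---|
| 0 | **signal input** | cold matched load |
| 1 | pump input | cold matched load |
| 2 | cold matched load | **output** |

We denote rightward waves by $A_m$ and leftward waves by $B_m$.

The pump frequency is set to the Kerr-shifted resonance, $\omega_p=\omega_0+g$, where $g=Kn_p$ and $n_p$ is the pump photon number per cell. At detuning $\omega$ from the pump, the small-signal response of the lossless device is (Appendix B)

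$$
A_2^{\rm out}=r\,A_2^{\rm in}+s\,A_0^{{\rm in}\,\dagger},\qquad B_m^{\rm out}=t_b^N\,B_m^{\rm in},\tag{2}
$$

with $|t_b|=1$ and $|r|^2=1+|s|^2$. A signal at $\omega_p+\omega$ is read out at $\omega_p-\omega$, with both quadratures amplified by the power gain

$$
G(\omega)=|s|^2=\frac{G_0}{(1+4\omega^2/\kappa^2)^2},\qquad G_0=\left(\frac{4Ng}{\kappa}\right)^2.\tag{3}
$$

Equation (2) is the scattering pattern of the "C-amp" of Ref. [8], now valid at every $\omega$. Neither the input nor the output reflects. Waves entering the output end in the load on left port 2, so mismatch of the sample or of the following amplifier produces no gain ripple. The pump and its additive noise leave through right port 1.

The 3-dB bandwidth is

$$
\mathrm{BW}=\sqrt{\sqrt2-1}\;\kappa\approx0.64\,\kappa
$$

for every $G_0$. As in the schemes of Refs. [5,16], the gain does not come from approaching an instability: all eigenvalues of the linearized dynamics have real part $-\kappa/2$. For $|g|<\sqrt3\kappa/2$ the steady state is also unique.

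As an example we take $N=5$ and $|g|=\kappa/2$, which gives $G_0=20$ dB. We use the parameters of Ref. [1]: $\kappa/2\pi=60$ MHz, $\omega_0/2\pi=8.3$ GHz and a single-strip Kerr coefficient of magnitude 2 kHz. The bandwidth is then 39 MHz, fourteen times that of the grAlPA at equal gain. The choice $N=1$, $|g|=2.5\kappa$ gives the same profile with only nine strips, but on the upper branch of a bistable resonator.

The five-cell design has $n_p=4.5\times10^4$ and needs a total pump power $P_p=3\hbar\omega_p\kappa n_p/4\approx-71.5$ dBm. In Appendix C we solve the mean-field response to a tone near the band center. The gain stays within 1 dB of $G_0$ for all input powers up to $8\times10^{-4}P_p$, so the saturation power exceeds −103 dBm.

The symmetry of the wye is electrical, so all strips can be laid parallel to an in-plane magnetic field. The wye also contains no superconducting loop. A field that acts equally on all branches changes only the common values of $\omega_0$, $K$, $\kappa$ and the internal loss rate $\gamma$. Matching and isolation hold for any values of these parameters, and the gain is restored by retuning the one pump. We therefore expect the design to share the 1 T range measured for these strips [1], provided the splitters cover the accompanying 300 MHz frequency shift.

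With vacuum at the loads, Eq. (2) gives the added noise

$$
n_{\rm add}(\omega)=\frac12\left(1+\frac1{G(\omega)}\right),\tag{4}
$$

which is the quantum limit for a phase-conjugating amplifier [17]. Internal loss adds $(4N^2-1)\gamma/(3N\kappa)$ at the band center, to first order in $\gamma/\kappa$ (Appendix D). This amounts to 0.01 photons for the quality factor $Q_i=9\times10^4$ reported in Ref. [1] for a critically coupled sample. Extra loss in field would raise it in proportion.

The protection of the sample extends beyond the small-signal regime. If the leftward inputs and the loss baths are in vacuum, the leftward outputs are *exactly* vacuum in the full quantum dynamics of Eq. (1). This holds for any pump and signal, including deep saturation (Appendix E).

Two features of the design are unavoidable in finite, singly pumped, reciprocal networks (Appendix F). First, amplification with no noise emitted from the input over a band requires at least three Kerr elements, a number that one wye attains. No finite linear reciprocal embedding can give the grAlPA dimer this property. Second, an amplifier that is exactly isolating and exactly quantum limited over a band must be read out at the conjugate frequency.

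**Table I.** Measured grAlPA compared with the calculated five-cell design.

| | Ref. [1], measured | This work, calculated |
|---|---|---|
| Gain | 20 dB | 20 dB |
| Gain-bandwidth product | 28 MHz | 390 MHz |
| Input saturation power | −110 dBm | above −103 dBm |
| Added noise (photons) | $0.54\pm0.13$ | 0.505 (0.515 with loss) |
| Noise leaving the input port | amplified by 20 dB | vacuum |
| Circulator required | yes | no |
| Pump tones | 1 | 1 |
| grAl strips | 2 | 45 |

The cost is a larger circuit that must be accurately symmetric. Unequal strips couple $a$ to $b$ at some rate $\beta$. To leading order, the fraction of the pump power returned leftward is then at most $(4N|\beta|/\kappa)^2$ (Appendix E). Guaranteeing −20 dB in our example requires $|\beta|/2\pi\le0.3$ MHz, equivalent to a $2\times10^{-4}$ error in the inductance of one strip. This will require trimming, or a larger $\kappa$, with which the tolerance grows in proportion. Splitter loss and imbalance are not included in Table I.

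In summary, three-fold symmetry turns the Kerr nonlinearity of grAl into a singly pumped, fully directional, quantum-limited amplifier with a gain-independent bandwidth. Within the model, it improves on the bandwidth and saturation power of the grAlPA and needs no circulator. It also replaces the six couplings and resonant directionality of Ref. [8] by one pump and directionality at all detunings. It does not reach the gigahertz bandwidth of traveling-wave devices [4] or extend the field range set by the material [3], and its performance remains to be tested experimentally.

## Supplemental material

### Appendix A: Hamiltonian and coupling of the wye

Write the current in strip $j=0,1,2$ as $I_j=I_{\rm zpf}(c_j+c_j^\dagger)$. The constraint $\sum_jI_j=0$ removes the uniform Fourier component and leaves two degenerate modes,

$$
c_j=(w^ja+w^{-j}b)/\sqrt3 .
$$

Each strip contributes $\hbar(K_1/2)c_j^{\dagger2}c_j^2$, where $K_1$ is the Kerr coefficient of one branch used as a stand-alone resonator. We have

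$$
c_j^2=\tfrac13\left(w^{2j}a^2+2ab+w^{-2j}b^2\right).
$$

Since $\sum_jw^{2j}=\sum_jw^{4j}=0$, all cross terms cancel:

$$
\sum_jc_j^{\dagger2}c_j^2=\tfrac13\left(a^{\dagger2}a^2+4a^\dagger b^\dagger ab+b^{\dagger2}b^2\right).
$$

This is Eq. (1), with $K=K_1/3$. For higher-order nonlinearities, the same sums allow $b^\dagger b$ to change only in multiples of three. Such terms are at least cubic in $b$ and do not affect the linearized directionality.

The line attached to pad $j$ obeys ${\rm out}_j={\rm in}_j-\sqrt\kappa\,c_j$. The splitter is reflectionless, and by reciprocity it transmits with $F$ inward and $F^T$ outward. Its port $m=1$ therefore drives $a$, which radiates into port $m=-1$. The roles are reversed for $b$. Port $m=0$ is decoupled and is terminated.

In the frame of the pump, with $\Delta=\omega_0-\omega_p$, the Langevin equations of a cell are

$$
\dot a=-\left[\tfrac\kappa2+i\Delta+iK(a^\dagger a+2b^\dagger b)\right]a+\sqrt\kappa A^{\rm in},\qquad A^{\rm out}=A^{\rm in}-\sqrt\kappa\,a,\tag{A1}
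$$

together with the same equations for $a\leftrightarrow b$, $A\leftrightarrow B$.

### Appendix B: Scattering matrix and stability

**Steady state.** With no leftward drive, $b=0$. For a constant input flux, write $|a|^2=n_p(1+u)$ and $h=2g/\kappa$. At $\Delta=-g$, Eq. (A1) gives

$$
\frac{|A^{\rm in}|^2}{\kappa n_p/4}=(1+u)(1+h^2u^2),\qquad \frac{A^{\rm out}}{A^{\rm in}}=-e^{-2i\arctan(hu)}.\tag{B1}
$$

The derivative of the first expression is $1+2h^2u+3h^2u^2$, which is positive for all $u$ when $h^2<3$. In that range the steady state is unique at every power. The operating point is $u=0$. There the pump only changes sign on passing a cell, so all cells have the same $g$.

**One arm.** Take the pump real, and let $O^\dagger$ stand for $[O(-\omega)]^\dagger$ in the frequency domain. The fluctuations obey

$$
\dot a=-\tfrac\kappa2a-ig(a+a^\dagger)+\sqrt\kappa A^{\rm in},\qquad
\dot b=-(\tfrac\kappa2+ig)b+\sqrt\kappa B^{\rm in}.
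$$

The eigenvalues are $-\kappa/2$ (twice) and $-\kappa/2\pm ig$. Both chains are feed-forward, so the whole device has these same eigenvalues.

Define $\chi=(\kappa/2-i\omega)^{-1}$ and $t=1-\kappa\chi$, so that $|t|=1$. With $x=A+A^\dagger$, the first equation gives $a+a^\dagger=\sqrt\kappa\,\chi\,x^{\rm in}$, and hence

$$
A^{\rm out}=tA^{\rm in}+i\kappa g\chi^2x^{\rm in}=t\left[A^{\rm in}-i\lambda x^{\rm in}\right],\qquad \lambda=\frac{\kappa g}{\kappa^2/4+\omega^2}.
$$

Because $\lambda$ is real and even, and $t(-\omega)^*=t(\omega)$, we have $x^{\rm out}=t\,x^{\rm in}$. The terms proportional to $\lambda$ therefore add in phase from cell to cell, at every $\omega$. After $N$ cells, $A^{\rm out}=rA^{\rm in}+sA^{{\rm in}\dagger}$ with

$$
r=t^N(1-iN\lambda),\qquad s=-it^NN\lambda .
$$

This proves Eq. (3). Dispersionless lines between the cells add only the pump phase and a common delay. Leftward waves are multiplied in each cell by $t_b=t(\omega-g)$.

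**Three arms.** The pump enters port 1, so its phase in arm $k$ is $w^k$. Equation (A1) is invariant under a global phase rotation, so in that arm $s$ is replaced by $s\,w^{2k}$. The conjugate term from left port $m$ to right port $m'$ is then

$$
s\sum_kF^*_{km'}\,w^{2k}F^*_{km}=\frac s3\sum_kw^{k(2-m-m')} .
$$

This equals $s$ if $m+m'\equiv2\pmod 3$ and vanishes otherwise. The coefficients $r$ and $t_b^N$ are the same in all arms, so they preserve the port index. Thus

$$
A_m^{\rm out}=rA_m^{\rm in}+sA_{2-m}^{{\rm in}\,\dagger},\qquad B_m^{\rm out}=t_b^NB_m^{\rm in},
$$

which contains Eq. (2). The pump port $m=1$ mixes only with itself.

### Appendix C: Saturation power

We treat the lossless mean-field equations in the adiabatic limit $\omega\to0$, where each cell follows Eq. (B1). Let $\epsilon^2$ be the ratio of signal power to $P_p$.

The input to arm $k$ is proportional to $w^k(1+\epsilon e^{-i\theta})$, with $\theta=\omega\tau+2\pi k/3$ at time $\tau$. Its flux relative to the pump is $1+y$, where $y=\epsilon^2+2\epsilon\cos\theta$. Every cell sees this same flux. Up to a sign, the arm therefore multiplies its input by $f(y)=e^{-i\Phi(y)}$, with $\Phi=2N\arctan(hu)$.

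The Fourier component $e^{i\theta}$ is the idler. It carries the factor $w^{2k}$ and exits at the output port. Averaging over $\theta$ and integrating by parts gives its amplitude gain,

$$
s(\epsilon)=\frac1\epsilon\big\langle(\cos\theta+\epsilon\cos2\theta)f\big\rangle=\big\langle2\sin^2\!\theta\,(1+\epsilon\cos\theta)\,f'(y)\big\rangle .
$$

The weight multiplying $f'$ is nonnegative and has mean one. Under this weight, $y$ has mean $3\epsilon^2/2$ and mean square $\epsilon^2+2\epsilon^4$. Taylor's theorem gives

$$
|s(\epsilon)-f'(0)|\le\tfrac32\epsilon^2|f''(0)|+\tfrac12(\epsilon^2+2\epsilon^4)\max|f'''|.\tag{C1}
$$

Now set $N=5$ and $h=1$; the case $h=-1$ only conjugates $f$. Then $y=u+u^2+u^3$. Define $q=1+2u+3u^2$ and $p=(1+u^2)q$. With subscripts denoting $u$-derivatives,

$$
\Phi'=\frac{10}p,\qquad\Phi''=-\frac{10p_u}{p^2q},\qquad\Phi'''=10\left[\frac{2p_u^2}{p^3q^2}+\frac{p_uq_u}{p^2q^3}-\frac{p_{uu}}{p^2q^2}\right].
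$$

At $y=0$ these give $|f'|=10$ and $|f''|=\sqrt{100^2+20^2}<102$.

For $\epsilon^2\le8\times10^{-4}$ we have $|u|\le0.06$. On this interval,

$$
p,q\ge0.89,\qquad 0<p_u\le2.51,\qquad 0<p_{uu}\le8.9,\qquad 0<q_u\le2.4 .
$$

Hence $|\Phi'|\le11.24$, $|\Phi''|\le36$ and $|\Phi'''|\le340$, so that

$$
|f'''|=\sqrt{(\Phi'^3-\Phi''')^2+(3\Phi'\Phi'')^2}<2150 .
$$

The right side of Eq. (C1) is then below 1. Therefore $9<|s|<11$, and the gain is within 1 dB of 20 dB.

### Appendix D: Internal losses and added noise

Couple each mode at rate $\gamma$ to a vacuum bath $\xi$. Now $\chi=[(\kappa+\gamma)/2-i\omega]^{-1}$, and still $t=1-\kappa\chi$. The pump decays along the arm, so we offset each cell to keep it resonant, with Kerr shift $g_j=g\,t(0)^{2(j-1)}$. The arms remain identical and the port assignment of Appendix B is unchanged.

With $x_\xi=\xi+\xi^\dagger$, cell $j$ obeys

$$
A_j=tA_{j-1}-\sqrt{\kappa\gamma}\,\chi\,\xi_j+ig_j\chi^2\left(\kappa x_{j-1}+\sqrt{\kappa\gamma}\,x_{\xi_j}\right),
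$$

$$
x_j=t\,x_{j-1}-\sqrt{\kappa\gamma}\,\chi\,x_{\xi_j}.
$$

Iterating, the coefficients of $A^{{\rm in}\dagger}$ and of $\xi_l^\dagger$ at the end of the arm are

$$
s=i\kappa\chi^2t^{N-1}\sum_jg_j,\qquad s_l=i\sqrt{\kappa\gamma}\,\chi^2t^{N-l}\Big[g_l-\frac{\kappa\chi}t\sum_{j>l}g_j\Big].
$$

The output commutator fixes the squared coefficients of all annihilation operators to sum to $1+|s|^2+\sum_l|s_l|^2$. The symmetrized noise added to the signal, referred to the input, is therefore

$$
n_{\rm add}=\frac12+\frac1{2G}+\sum_l\left|\frac{s_l}s\right|^2 .
$$

For $\gamma=0$ this is Eq. (4). At $\omega=0$ and to first order in $\gamma/\kappa$, we may set $t=-1$, $\kappa\chi=2$ and $g_j=g$ in the last sum. It becomes

$$
\frac\gamma{\kappa N^2}\sum_{l=1}^N[2(N-l)+1]^2=\frac{4N^2-1}{3N}\,\frac\gamma\kappa .
$$

### Appendix E: Backward emission and tolerance to asymmetry

This appendix uses the full operator equations, without linearization. Let $|\psi\rangle$ be the Heisenberg state, purified if necessary, and write $\|O\|^2=\langle\psi|O^\dagger O|\psi\rangle$. Allowing an asymmetry $\hbar(\beta a^\dagger b+{\rm h.c.})$, we have

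$$
\dot b=-(\kappa/2+i\Theta)b-i\beta^*a+\sqrt\kappa B^{\rm in},
$$

where $\Theta=\Delta+K(b^\dagger b+2a^\dagger a)$. Because $\Theta$ is Hermitian, it drops out of the norm:

$$
\frac d{d\tau}\|b\|^2=-\kappa\|b\|^2+2\,{\rm Re}\big\langle b^\dagger\big(\sqrt\kappa B^{\rm in}-i\beta^*a\big)\big\rangle.\tag{E1}
$$

**Symmetric device.** Let $\beta=0$. If $B^{\rm in}|\psi\rangle=0$ at all times, $\|b\|^2$ decays exponentially and vanishes in the stationary state. Then $B^{\rm out}|\psi\rangle=0$ as well. Induction from the right end of each arm shows that every leftward output is exactly vacuum, whatever the state of the $a$ modes. Vacuum loss baths only increase the decay rate.

For noisy leftward inputs, Eq. (E1) shows that the stationary leftward flux is never amplified. Its routing away from the sample in Eq. (2) is a small-signal result.

**Asymmetric device.** Define $e=2|\beta|\,\|a\|/\sqrt\kappa$. In a stationary state, Eq. (E1) and the Cauchy–Schwarz inequality give $\sqrt\kappa\|b\|\le2\|B^{\rm in}\|+e$. Using Eq. (E1) once more,

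$$
\|B^{\rm out}\|^2=\|B^{\rm in}\|^2+2\,{\rm Re}\langle-i\beta^*b^\dagger a\rangle\le\|B^{\rm in}\|^2+e\sqrt\kappa\|b\|\le\left(\|B^{\rm in}\|+e\right)^2.
$$

With vacuum entering from the right, the leftward flux leaving an arm is thus at most $(\sum_je_j)^2$. To leading order $\|a\|^2=n_p$, and the pump flux per arm is $\kappa n_p/4$. The returned fraction is therefore at most $(4N\max_j|\beta_j|/\kappa)^2$. An inductance error $\delta L$ in one strip shifts its branch frequency by $-\omega_0\delta L/2L$, which gives $|\beta|=\omega_0|\delta L|/6L$.

Frequency offsets between arms obey a similar bound. Shifting a $b$ mode by $\delta$ changes the phase of $t_b$ by at most $4|\delta|/\kappa$. The resulting reverse transmission amplitude is at most $4N\max|\delta|/\kappa$.

### Appendix F: Limits for singly pumped reciprocal networks

Consider any finite set of modes and ports, with losses counted as ports, containing $M$ pumped Kerr elements. We assume a stable steady state. The linearized equations of a reciprocal network are

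$$
\dot{\mathbf a}=-\left(i\mathsf H+\tfrac12\Lambda^T\Lambda\right)\mathbf a-iUDU^T\mathbf a^\dagger+\Lambda^TV\mathbf A^{\rm in},\qquad
\mathbf A^{\rm out}=V^T\left(V\mathbf A^{\rm in}-\Lambda\mathbf a\right).
$$

Here $\mathsf H$ is real and symmetric and includes the Kerr shifts. The port couplings $\Lambda$ are real, and the unitary $V$ describes the splitters. The $M$ real columns of $U$ are the mode profiles of the Kerr elements. The matrix $D={\rm diag}(K_k\alpha_k^2)$ is invertible, with $\alpha_k$ the pump amplitude in element $k$.

Define

$$
Z=\left(-i\omega+i\mathsf H+\tfrac12\Lambda^T\Lambda\right)^{-1},\qquad X=U^TZU,\qquad W=U^TZ\Lambda^TV,
$$

and write $\bar X(\omega)=X(-\omega)^*$. The element amplitudes $\mathbf c=U^T\mathbf a$ obey $\mathbf c=W\mathbf A^{\rm in}-iXD\mathbf c^\dagger$. Since $Z$ is symmetric, the output is $\mathbf A^{\rm out}=S_0\mathbf A^{\rm in}+iW^TD\mathbf c^\dagger$, where $S_0=V^T(1-\Lambda Z\Lambda^T)V$ is unitary.

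Eliminating $\mathbf c$ gives $\mathbf A^{\rm out}=S\mathbf A^{\rm in}+T\mathbf A^{{\rm in}\dagger}$, with

$$
S=S_0-W^TQ\bar XD^*W,\qquad T=iW^TQ\bar W,\qquad Q=D(1-\bar XD^*XD)^{-1}.
$$

All entries are rational in $\omega$, so an entry that vanishes on an interval vanishes identically. Since $Q\to D$ at large $\omega$, $Q$ is invertible at all but finitely many frequencies. The commutation relations give $SS^\dagger-TT^\dagger=1$.

**Three Kerr elements are necessary.** *If $M\le2$ and port 1 emits no noise over some band when all inputs are vacuum, then signals entering port 1 are not amplified.*

The emitted photon spectrum is $\sum_k|T_{1k}|^2$. The hypothesis therefore means $\mathbf w_1^TQ\bar W\equiv0$, where $\mathbf w_1$ is the first column of $W$. If $\mathbf w_1\equiv0$, the first column of $T$ vanishes and the first column of $S$ equals that of $S_0$, so there is no gain.

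Suppose instead that $\mathbf w_1\not\equiv0$. Then $\mathbf w_1^TQ$ is generically a nonzero left null vector of $\bar W$, so the generic rank of $W$ is less than $M$. For $M\le2$ this rank must be one, and every column of $W$ is a multiple of $\mathbf w_1$. Consequently $T\equiv0$ and $S$ is unitary, so again there is no gain.

A single cell has $M=3$, emits no noise from its input, and has gain $1+\lambda^2$. The bound is therefore sharp.

**Phase conjugation is necessary.** *For any $M$, frequency-preserving amplification from port 1 to port 2 cannot be both exactly quantum limited and exactly isolating over a band.*

With $G=|S_{21}|^2$, the commutation relations give

$$
n_{\rm add}=\frac12\left(1-\frac1G\right)+\frac1G\sum_{k\ne1}|S_{2k}|^2 .
$$

Reaching the quantum limit [17] over a band forces $S_{2k}\equiv0$ for all $k\neq1$. It follows that $|S_{21}|^2=1+\sum_k|T_{2k}|^2\ge1$ at all frequencies. As $\omega\to\infty$, $S$ tends to the symmetric matrix $V^TV$, so $|S_{12}|\to1$. The rational function $S_{12}$ therefore cannot vanish on any band.
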